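# Exact quartic law for quasi-localized modes in a crystal with purely compositional disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of crystalline high entropy alloys (HEAs) show a non-phononic density of states close to $\omega^4$. Derivations of this law start from continuously distributed local parameters, whereas the only random input of an alloy is its species. Here we prove the law for a three-dimensional model crystal with short-range interactions and finitely many species. In the ground state of $N$ atoms, the mean number of modes below $\omega$ exceeds the phonon count by $(A/5)N\omega^5$ to leading order. This holds below the first phonon and between phonon bands, and $A$ is given by an exact formula. For a simple buckling potential, $A$ is positive at every misfit but vanishes at least doubly exponentially as the misfit tends to zero. We also derive the Weibull statistics and the spatial profile of the modes.

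***Introduction. –*** In a crystalline HEA several elements share one lattice at random, and each atom is strained by the misfit of all the others [1]. This raises the question of whether chemical randomness alone can give a crystal the soft vibrations of a glass. In glasses these are quasi-localized modes, with a density of states $D(\omega)\sim\omega^4$ and an $r^{-2}$ far field [2].

Lerner and Bouchbinder observed such modes in simulated binary Lennard-Jones crystals [3]. Bonfanti *et al.* [4] found them in 256-atom cells of CrMnFeCoNi and attributed them to compositional disorder. They reported a quartic tail with a strongly reduced prefactor, and fitted the lowest frequency with Weibull laws.

This evidence is numerical, and existing theories do not cover it. The soft potential model [5,6] and the argument of Gurarie and Chalker [7] postulate a smooth distribution of local coefficients. Mean-field models [8] also take continuous randomness as input and contain no phonons. At their glass transition the exponent even depends on the assumed stiffness distribution [9]. The coexistence of quasi-localized modes with discrete phonon bands rests on scaling arguments and simulations [10].

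In this Letter, we derive the quartic law and its prefactor from a random arrangement of species alone, for a translation-invariant crystal with phonons. The continuous randomness that earlier theories assume is generated here by the elastic fields of distant atoms. Complete proofs are given in the Supplementary Material.

***System and protocol. –*** Atoms of unit mass occupy a periodic simple cubic lattice with $N=L^3$ sites, $L$ even. Each site $x$ independently receives a species with misfit $\xi_x$. The misfit has mean zero and takes finitely many values, at least two. Five equally likely values mimic an equiatomic quinary alloy.

The displacements $u(x)\in\mathbb R^3$ define the strains
$$\epsilon_{ii}=u_i(x)-u_i(x-e_i),\qquad \epsilon_{ij}=\tfrac12\big[u_i(x+e_j)-u_i(x)+u_j(x+e_i)-u_j(x)\big]\quad(i\ne j).$$
The box can relax along the first axis, which adds a uniform strain to $\epsilon_{11}$. A unit cell $b$ consists of two sites $x$ and $x+e_1$, with $x_1$ even. We write $\theta=\mathrm{tr}\,\epsilon$ for the dilatation and $\theta_b\in\mathbb R^2$ for its values in cell $b$. The energy is
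$$U=\sum_x\Big[\mu\sum_{ij}\epsilon_{ij}^2-\delta\,\xi_x\,\epsilon_{11}\Big]+\sum_bV(\theta_b),\tag{1}$$
where $\mu>0$ is the shear modulus and $\delta>0$ is the misfit strength. The anharmonic potential $V$ is the same in every cell. For each composition we take the global minimum of $U$, and $\mathbb E$ denotes the average over compositions.

*Static solution.* Let $\mathsf D u$ be the lattice divergence. The operator $\Delta=\mathsf D\mathsf D^T$ has symbol $\lambda(k)=\sum_i\lambda_i$, where $\lambda_i=4\sin^2(k_i/2)$. Let $G$ be its inverse on functions of zero mean, extended by zero on constants.

For each $k\neq0$ one has $\sum_{ij}|\epsilon_{ij}|^2=\frac12\lambda|u|^2+\frac12|\mathsf Du|^2$. Writing $u=u_T+\mathsf D^TG\theta$ with $\mathsf Du_T=0$ therefore gives
$$U=U_T(u_T)+\sum_b\big[\Phi(\theta_b)-h_b\cdot\theta_b\big],\qquad \Phi=V+\mu|\theta|^2,\qquad h=\delta J\xi.\tag{2}$$
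Here $U_T$ is $\frac\mu2u_T\cdot\Delta u_T$ plus a linear term. The operator $J$ has symbol $\lambda_1/\lambda$, with value 1 at $k=0$. Thus $h$ is the local misfit stress, and its kernel decays as $r^{-3}$.

Because the box relaxes, all the $\theta_b$ are free variables. Each equals a global minimizer $\theta(h_b)$ of $\Phi-h_b\cdot\theta$, with ties broken by any fixed rule. This decoupling is a lattice form of the Bitter–Crum theorem [11], which also underlies the study of Hadamard materials [12].

*Assumptions.* The function $\Phi$ is smooth, has polynomially bounded derivatives and grows at least quadratically. In addition:

1. For large $|h|$, the Hessian $\Phi''$ at the minimizers is uniformly positive.
2. This Hessian is singular for only finitely many fields $h^*$. At each of them the minimizer is unique and is an ordinary *cusp*.

At a cusp, $\Phi''$ has a unit null vector $n$ and a second eigenvalue $\beta>0$. In orthonormal coordinates $q$ along $n$ and $p$ normal to it,
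$$\tau=\Phi_{pqq}\ne0,\qquad \gamma=\Phi_{qqqq}-3\tau^2/\beta>0.$$
This is the generic way in which a global minimum softens when two parameters vary.

***Vibrational modes calculation. –*** Let $H$ be the Hessian of $U$ with respect to $u$ in the ground state, with the box held fixed. There are two transverse modes with $\omega^2=\mu\lambda(k)$ for each $k\ne0$.

On longitudinal fields, $H=\mathsf D^TK\mathsf D$, where $K$ is block diagonal with blocks $K_b=\Phi''(\theta(h_b))$. With $\psi=K\mathsf Du$ and $M=K^{-1}$, the eigenvalue problem becomes
$$\Delta\psi=\omega^2M\psi.\tag{3}$$
Apart from the constant solution, Eq. (3) gives exactly the $N-1$ longitudinal frequencies. It is a wave equation with random masses [13], in which a soft cell acts as a heavy resonant impurity [14]. Here the masses are long-range correlated and heavy-tailed.

We prove below that on the infinite lattice $h_b$ has a smooth probability density $\rho$, and that $M_b$ has a finite mean. With this mean, put $\bar m=\frac12\sum_{ij}\mathbb E(M_b)_{ij}$ and $v=\bar m^{-1/2}$. We compare three counts:

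- $\mathcal N(\omega)$ is the number of modes of $H$ with frequency at most $\omega$, excluding the three translations.
- $\mathcal N_{\rm ph}(\omega)=2\,\#\{k\ne0:\mu\lambda\le\omega^2\}+\#\{k\ne0:v^2\lambda\le\omega^2\}$ is the phonon count of a homogeneous crystal.
- $\mathcal N_c(\omega)$ is the number of *soft cores*, meaning cells with $\omega_b\le\omega$.

The core frequency is defined by
$$\omega_b^2=\min_{|w|=1}\frac{w\cdot K_bw}{w\cdot gw},\qquad g=\begin{pmatrix}G_0&G_0-\frac16\\ G_0-\frac16&G_0\end{pmatrix}.\tag{4}$$
Here $g$ is the restriction to one cell of the infinite-lattice Green function, and $G_0\approx0.2527$ is its value at the origin.

***Results. –*** Our main result concerns the density of states.

**Theorem 1.** *Fix $\nu,\eta>0$. Let $L\to\infty$ with*
$$N^{-2/5+\nu}\le\omega\le N^{-1/6-\nu},\tag{5}$$
*keeping $(\omega L/2\pi v)^2$ at distance at least $\eta$ from the positive integers. Then*
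$$\mathbb E\big|\mathcal N-\mathcal N_{\rm ph}-\mathcal N_c\big|=o(N\omega^5),\qquad \mathbb E\,\mathcal N_c=\Big(\frac A5+o(1)\Big)N\omega^5,$$
*where*
$$A=2\sqrt3\sum_{h^*}\rho(h^*)\,\frac{\beta\,(n\cdot gn)^{5/2}}{|\tau|\sqrt\gamma}.\tag{6}$$

In this integrated sense, the non-phononic density of states per atom is $D(\omega)=A\omega^4$. The condition involving $\eta$ only keeps $\omega$ off the longitudinal phonon bands.

The window (5) contains the first phonon, at $\omega\sim N^{-1/3}$. Below it $\mathcal N_{\rm ph}=0$, and the theorem describes the ensemble-averaged count used in simulations. Above it, the theorem shows that phonons and soft cores add. Since $\mathcal N_{\rm ph}$ uses the full lattice dispersion, the excess is distinct from the correction to Debye's law caused by dispersion curvature [15].

The exponent has the geometric origin identified in Refs. [5,7]. The fields for which the global minimum has frequency below $\omega$ form a region of size $\omega^2\times\omega^3$ next to the cusp. What must be proved is that a discrete composition samples this small region uniformly, and that each such cell adds one mode to the coupled crystal.

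We next consider the prefactor. Equation (6) ties it to the distribution of misfit stress. Within this model, that supplies the link with lattice distortion left open in Ref. [4].

**Theorem 2.** *For every $\delta>0$, the density $\rho$ is strictly positive on the diagonal, where the two components of $h$ are equal. If no cusp lies at $h=0$, then $A\le\exp(-e^{c/\delta})$ for some $c>0$ and all small $\delta$.*

As an example, let $p,q=(\theta_1\pm\theta_2)/\sqrt2$ and take the buckling potential
$$\Phi=\frac\beta2\Big(p+\frac{\tau q^2}{2\beta}\Big)^2+\frac\kappa2q^2+\frac\gamma{24}q^4,\qquad \beta,\kappa,\gamma>0,\quad\tau\neq0.\tag{7}$$
Without misfit this crystal is stable and has no soft cores. Its only cusp lies on the diagonal, at $h_q=0$ and $h_p=-\kappa\beta/\tau$. There $n\cdot gn=1/6$, so
$$A=\frac{\beta\,\rho(h^*)}{18\sqrt2\,|\tau|\sqrt\gamma}>0\qquad\text{for every }\delta>0.$$
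No threshold misfit is needed, but weak misfit suppresses the prefactor enormously. The cusp is a transversal solution of two equations and $\rho$ is continuous. Hence, at fixed $\delta$, positivity of $A$ survives small smooth compactly supported changes of $V$.

The window (5) also contains the scale $N^{-1/5}$ of the softest core. This lets us prove the Weibull law, which is usually obtained by treating soft modes as independent [16].

**Theorem 3.** *Under the conditions of Theorem 1, if $N\omega^5\to s$, then $\mathcal N-\mathcal N_{\rm ph}$ converges in law to a Poisson variable of mean $As/5$. The lowest core frequency $\omega_{\min}=\min_b\omega_b$ obeys*
$$\mathbb P\big(N^{1/5}\omega_{\min}>y\big)\to e^{-Ay^5/5}.$$

For $A>0$ this is the $k=4$ Weibull component of the fits in Ref. [4].

Finally, we identify the modes in space. Let $n_b$ attain the minimum in Eq. (4), and put $u_b=\mathsf D^TGn_b$.

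**Theorem 4.** *Assume (5) and fix $\eta'>0$. With an expected number $o(N\omega^5)$ of exceptions, every cell with $\omega_b\le\omega$ has the following property. All but a fraction $\eta'$ of $|u_b|^2$ lies on normal modes with frequencies in $[(1-\eta')\omega_b,(1+\eta')\omega_b]$.*

At distances $1\ll r\ll L$, the field $u_b$ is, to leading order, $-\nabla G$ times the sum of the two components of $n_b$. It therefore decays as $r^{-2}$ when $n_1+n_2\neq0$, which is the generic case. For the symmetric potential (7) this amplitude vanishes as $\omega_b\to0$, leaving an $r^{-3}$ field.

***Summary and Conclusions. –*** We have proved that compositional disorder alone can produce the quartic law in a three-dimensional crystal with phonons. The same analysis gives the prefactor, the statistics of the softest core and the shape of the modes.

The solution relies on the special form of Eq. (1), whose strains are geometrically linear and whose anharmonicity involves only dilatations. It concerns ground states, and metastable states may have a different exponent [7]. We make no claim about the interatomic potential used in Ref. [4], about partially amorphous samples, or about frequencies outside (5).

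---

## Supplementary Material

Throughout, $L$ is large. The constants $c,C>0$, and those implied by $\lesssim$, do not depend on $L$, $\omega$ or the positions of cells. We write $m_b=\|M_b\|$.

### S1. Smoothness of the misfit stress

Cut the symbol of $J$ smoothly into shells $|k|\approx2^{-j}$. By integration by parts, the $j$th piece has a kernel on $\mathbb Z^3$ of size $O(2^{-3j}(1+2^{-j}|y|)^{-10})$. On the torus we periodize the pieces with $2^j\le L$. The remainder contributes $O(L^{-3})$ both on the torus and on $\mathbb Z^3$. Writing $J_\infty$ for the kernel on $\mathbb Z^3$, we obtain
$$|J(y)|\lesssim(1+|y|)^{-3},\qquad \|J-J_\infty\|_2\lesssim L^{-3/2}.\tag{S1}$$
In particular $|h_b|\lesssim\log L$. The minimizers, and the derivatives of $\Phi$ at them, are therefore at most $L^{o(1)}$.

Long-range kernels are known to smooth discrete disorder [17]. We need a version that holds in a finite box, jointly for several cells, and at scales far below $L^{-3}$.

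Call a set of cells *admissible* if it splits into groups of one or two cells, such that the slabs in $x_3$ spanned by different groups are at least $\sqrt L$ apart. Every pair of distinct cells is admissible.

**Lemma 1.** *For an admissible set of a fixed number of cells and $|t|\le L^{101}$,*
$$\Big|\mathbb E\exp\Big(i\sum_bt_b\cdot h_b\Big)\Big|\le C\exp(-|t|^c).$$
*For one cell on $\mathbb Z^3$, the bound holds for all $t$.*

*Proof.* Regard $t$ as a function on the sites of the cells. Since $\xi$ takes two distinct values with positive probability, after rescaling $t$ by a constant the left side is at most
$$\exp\Big[-c\sum_y\mathrm{dist}(Jt(y),\mathbb Z)^2\Big].$$
Let $\Delta_1$ have symbol $\lambda_1$, and put $f=\Delta_1^\ell Jt$ with $\ell=300$. The operator $\Delta_1^\ell$ has integer coefficients of total modulus $4^\ell$. So on each plane of constant $y_3$,
$$\sum\mathrm{dist}(f,\mathbb Z)^2\le16^\ell\sum\mathrm{dist}(Jt,\mathbb Z)^2.$$
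It suffices to find many planes on which $f$ has norm of order one and stays below $1/2$. We may assume that $T=\max_x|t(x)|$ is large.

*Decay between planes.* Take the Fourier transform in $(y_1,y_2)$. A unit source at $x$ contributes to $f$, on a plane at vertical distance $z$, the amplitude $\chi(k)e^{-ik\cdot x}e^{-\zeta z}$. Here
$$2\cosh\zeta=2+\lambda_1+\lambda_2,\qquad \chi=\frac{\lambda_1^{\ell+1}}{2\sinh\zeta}.$$
Periodic images act as further sources. Since $\zeta\asymp|k|$, each source contributes a function of $\ell^2$ norm $\lesssim T(1+z)^{-2\ell-1}$ on the plane.

Choose the group on which $T$ is attained, with cells at heights $0$ and $-d$, where $0\le d\le L/2$. Consider the two planes at heights $r$ and $-d-r$, with $r\le L^{1/4}$. All other groups and all images are at distance at least $\sqrt L/2$, so they contribute $o(1)$ in norm.

Let $P_1,P_2$ be the planar Fourier transforms of $t$ on the two cells, with $P_2=0$ for a single cell. The squared norm of the group's own contribution on the two planes is
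$$S(r)=L^{-2}\sum_k\chi^2\Big(|P_1+e^{-\zeta d}P_2|^2+|P_2+e^{-\zeta d}P_1|^2\Big)e^{-2\zeta r}.$$
This function is decreasing and log-convex, and $S(r)\lesssim T^2(1+r)^{-4\ell-2}$.

*A lower bound on $S$.* Let $2\le r\le L^{1/4}$ and $Q=[1/r,5/r]^2$. Let $P=\sum_jt_je^{-ik\cdot x_j}$ involve at most four distinct planar sites, with $|t_1|=T$. We claim that
$$L^{-2}\sum_{k\in Q}|P|^2\gtrsim T^2r^{-8}.\tag{S2}$$
The proof is an elimination argument of Turán type. For each $j\ge2$ there is an allowed wave vector $s_j\in[0,1/r]^2$ with $|e^{is_j\cdot(x_1-x_j)}-1|\gtrsim1/r$. To find it, use an axis along which the two sites have distance $z\ge1$. If $z\le r$, take the largest allowed $s\le1/r$. Otherwise take the smallest allowed $s$ with $sz\ge1/2$.

The operation $P(k)\mapsto P(k+s_j)-e^{-is_j\cdot x_j}P(k)$ removes term $j$. It multiplies term 1 by a factor of modulus $\gtrsim1/r$. After at most three such operations only term 1 remains. Taking its norm on $[1/r,2/r]^2$ proves (S2).

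If $d=0$, apply (S2) to $P_1+P_2$. If $d\ge1$, the bracket in $S$ is at least $(1-e^{-\zeta})^2(|P_1|^2+|P_2|^2)$, and we apply (S2) to the cell carrying $T$. On $Q$ we have $\chi\asymp r^{-2\ell-1}$ and $\zeta\asymp1/r$. In both cases, therefore,
$$S(r)\gtrsim T^2r^{-4\ell-12}.$$

*Counting planes.* Let $r_0$ be the first integer with $S(r_0)\le1/16$. The two bounds on $S$ give
$$T^{1/(2\ell+6)}\lesssim r_0\lesssim T^{1/(2\ell+1)}=o(L^{1/4}).$$
By log-convexity, for $r\ge r_0-1$,
$$\frac{S(r+1)}{S(r)}\ge\Big[\frac{S(r_0-1)}{S(0)}\Big]^{1/(r_0-1)}\ge(CT^2)^{-1/(r_0-1)}.$$
Hence $c\le S(r)\le1/16$ for $r_0\le r\le r_0+r_0/\log T$. On these planes $|f|\le1/2$, so $\mathrm{dist}(f,\mathbb Z)=|f|$. Their total contribution is $\gtrsim r_0/\log T$, which exceeds a positive power of $T$.

On $\mathbb Z^3$, sums over $k$ become integrals, there are no images, and $r$ is unrestricted. ∎

It follows that $\rho$ exists and is smooth, with bounded derivatives.

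On the torus, $h$ takes only finitely many values. As a device of proof, set $\tilde h_b=h_b+L^{-100}Z_b$, where the $Z_b$ are independent and have a smooth density supported in the unit disk. Let $\rho_L$ be the density of $\tilde h_b$.

**Lemma 2.** *For admissible sets of a fixed number of cells:*

*(a) the joint density of the $\tilde h_b$ is at most $C$;*

*(b) $\sup|\rho_L-\rho|\le L^{-3/2+o(1)}$;*

*(c) the joint density differs from $\prod_b\rho_L$ by at most $L^{o(1)}\sum_{b\ne b'}|b-b'|^{-3}$, uniformly.*

*Proof.* For $|t|\le L^{101}$ use Lemma 1. For larger $|t|$ use the decay of the characteristic function of $Z$. Together they show that the joint characteristic function decays faster than any power, uniformly in $L$. This gives (a). It also allows us to restrict Fourier inversion to $|t|\le L^a$, for any $a>0$, with an error $O(L^{-10})$.

By (S1), the one-cell characteristic function differs from its limit by $O(|t|L^{-3/2})$. This gives (b).

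For (c), apply $|\mathrm{Cov}(e^{is\xi},e^{is'\xi})|\le|ss'|\,\mathrm{Var}\,\xi$ at every site. The characteristic function then factorizes up to $C|t|^2$ times the sum over pairs of
$$\sum_y(1+|y-b|)^{-3}(1+|y-b'|)^{-3}\lesssim|b-b'|^{-3}\log L.\qquad∎$$

*The added noise is harmless.* The function $\Psi(h)=\max_\theta[h\cdot\theta-\Phi(\theta)]$ is convex, and $\theta(h)$ is a subgradient of it. Each component $\theta_i(h)$ thus lies between the backward and forward difference quotients of $\Psi$. With step $s=L^{-50}$, this gives
$$|\theta_i(h_b)-\theta_i(\tilde h_b)|\le\frac{\Psi(\tilde h_b+se_i)-2\Psi(\tilde h_b)+\Psi(\tilde h_b-se_i)}{s}+L^{-50+o(1)}.$$
The numerator is nonnegative. Its integral over $|h|\lesssim\log L$ telescopes and is at most $s^2L^{o(1)}$. By Lemma 2(a), the left side has mean at most $L^{-50+o(1)}$.

By Markov's inequality, replacing $h$ by $\tilde h$ changes every $K_b$ by at most $L^{-10}$, except with probability $O(L^{-30})$. The eigenvalues of $H$ and all the $\omega_b^2$ then move by $O(L^{-10})$. This is negligible compared with $\omega^2$ and with the band spacing $L^{-2}$. The exceptional event changes mean counts by $O(NL^{-30})=o(N\omega^5)$.

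It therefore suffices to prove Theorems 1, 3 and 4 with $\tilde h$. We use $\tilde h$ on the torus from now on and drop the tilde.

### S2. The number of soft cores

This section makes the argument of Refs. [5,7] precise and computes its constant. By Assumptions 1 and 2 and compactness, $m_b$ can be large only when $h_b$ is near a cusp. The minimizer is then near the cusp minimizer.

Measure $(q,p)$ and $(h_q,h_p)$ from the cusp. Minimizing over $p$ leaves a smooth function $R(q,h_p)-h_qq$. At the origin,
$$R_{qq}=R_{qqq}=0,\qquad R_{qqqq}=\gamma,\qquad R_{qqh_p}=\tau/\beta.$$
Hence $r_2=R_{qq}$ and $r_3=R_{qqq}$ are local coordinates replacing $(q,h_p)$, with Jacobian $\gamma|\tau|/\beta$ at the origin. Stationarity means $h_q=R_q$, so $dh_q\,dh_p=r_2\,dq\,dh_p$.

By Taylor's formula, a stationary point is the global minimum when
$$\tfrac12r_2z^2+\tfrac16r_3z^3+\tfrac1{24}(\gamma+o(1))z^4\ge0$$
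for all $z$ in a small neighborhood of zero. This is the condition $r_3^2\le(3\gamma+o(1))r_2$. The minimizer is unique for almost every $h$, because $\Psi$ is differentiable almost everywhere. The fields with $r_2\le t$ therefore have area
$$(1+o(1))\frac{\beta}{\gamma|\tau|}\int_0^t2r_2\sqrt{3\gamma r_2}\,dr_2=(1+o(1))\frac{4\sqrt3}{5}\frac{\beta\,t^{5/2}}{|\tau|\sqrt\gamma}.$$

The number $r_2$ is the Schur complement of $\Phi_{pp}$ in $\Phi''$. Thus $M_b=(nn^T+o(1))/r_2$, and the second eigenvalue of $M_b$ stays bounded. It follows that $\omega_b^2=(1+o(1))\,r_2/(n\cdot gn)$.

Now set $t=\omega^2\,n\cdot gn$, multiply by $\rho(h^*)$ using Lemma 2(b), and sum over the cusps and the $N/2$ cells. This proves the formula for $\mathbb E\,\mathcal N_c$. We also obtain, for large $s$,
$$\text{area}\{m>s\}\lesssim s^{-5/2},\qquad\int_{m>s}m\,dh\lesssim s^{-3/2},\qquad\int_{m>s}m^2dh\lesssim s^{-1/2}.\tag{S3}$$

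*The example.* For the potential (7), $R=\frac12(\kappa+\tau h_p/\beta)q^2+\frac\gamma{24}q^4$ up to a term independent of $q$. At a global minimum, $r_2\ge\gamma q^2/3$. So $r_2$ vanishes only at the stated cusp, and $r_2\to\infty$ as $|h|\to\infty$. Moreover $\det\Phi''=\beta r_2$ and $\mathrm{tr}\,\Phi''\le\beta+Cr_2$. Both assumptions follow.

### S3. Counting the modes: proof of Theorem 1

Put $W=|\Delta-\bar m\omega^2|^{-1/2}$ and $\Gamma=\mathrm{sign}(\Delta-\bar m\omega^2)$. By Sylvester's law of inertia, the number of solutions of Eq. (3) with frequency at most $\omega$ equals the number of nonpositive eigenvalues of
$$\Gamma-\omega^2W(M-\bar m)W.\tag{S4}$$
The negative eigenvalues of $\Gamma$ count the longitudinal phonons, together with $k=0$. The latter accounts for the constant solution.

Call a random symmetric matrix *negligible* if it is the sum of two symmetric parts, one of operator norm $o(1)$ and one of mean squared Hilbert–Schmidt norm $o(N\omega^5)$. For each fixed $\eta'>0$, such a matrix has on average $o(N\omega^5)$ eigenvalues of modulus above $\eta'$.

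Split $W=W_<+W_>$ at $|k|=\Lambda=\omega^{1/4}$.

*Step 1: bounds on $W$.* Let $x=\bar m(\omega L/2\pi)^2$ and $j=|kL/2\pi|^2$. Since $\omega^4=o(L^{-2})$, for $0<|k|\le C\omega$ we have
$$|\lambda-\bar m\omega^2|\gtrsim L^{-2}|j-x|\gtrsim L^{-2}.$$
For $|k|>C\omega$ we have $W\lesssim1/|k|$. Also $W(0)\lesssim1/\omega$.

By the divisor bound for sums of two squares, an integer $j$ has at most $j^{1/2+o(1)}$ representations as a sum of three squares. Using (5), we get
$$\sigma_<:=\frac1N\sum_{|k|\le\Lambda}W^{5/2}\lesssim\frac1{N\omega^{5/2}}+\omega L^{1/2+o(1)}+\Lambda^{1/2}\le L^{-c}.\tag{S5}$$
The same sum over all $k$, denoted $\sigma$, is bounded.

*Step 2: the mean mass.* Let $\mathbb EM_b$ have diagonal entries $a_1,a_2$ and off-diagonal entry $a_0$. Put $\bar m_L=\frac12(a_1+a_2)+a_0$. Then
$$\psi\cdot(\mathbb EM)\psi=\bar m_L|\psi|^2+\frac{a_1-a_2}2\sum_x(-1)^{x_1}\psi(x)^2-a_0\sum_b[\psi(x)-\psi(x+e_1)]^2.$$
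Lemma 2(b) and (S3) give $|\bar m_L-\bar m|\le L^{-3/2+o(1)}$. Here the tail of $\rho$ beyond $C\log L$ is negligible by Hoeffding's inequality.

The three terms contribute to $\omega^2W(\mathbb EM-\bar m)W$ as follows.

- The first has norm at most $L^{-3/2+o(1)}(1+\omega^2L^2)$.
- The second couples $k$ to $k+\pi e_1$, so its norm is $\lesssim\omega^2\|W\|\lesssim\omega+\omega^2L$.
- The third is bounded as a quadratic form by $C\Delta$, so its norm is $\lesssim\omega^2\max_k\lambda W^2\lesssim\omega^2+\omega^4L^2$.

All three tend to zero.

*Step 3: fluctuations involving long waves.* We adapt Cwikel's decomposition [18]. For $s>0$, let $M^{>s}$ retain only the blocks with $m_b>s$.

By Lemma 2(c) and (S3), the covariance of entries of $M^{>s}$ in two distinct cells is at most $L^{o(1)}\min(1,s^{-3})|b-b'|^{-3}$. The variance within one cell is $\lesssim s^{-1/2}$. Summing over cells, every matrix element of $M^{>s}$ between normalized plane waves has variance at most
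$$L^{o(1)}N^{-1}s^{-1/2}.$$

Divide both $W_<$ and $W_>$ into $O(\log L)$ pieces $W_i$. On piece $i$ the multiplier lies in $[w_i,2w_i)$, and the piece contains $N_i$ wave vectors. In the block $\omega^2W_i(M-\mathbb EM)W_j$, split $M$ at
$$s=\big[\omega^2w_iw_j\log^3L\big]^{-1},$$
and subtract from each part its mean.

The part with $m_b\le s$ has norm $O(\log^{-3}L)$. The sum of these parts over all blocks is $o(1)$. The other part has mean squared Hilbert–Schmidt norm at most
$$L^{o(1)}\,\omega^4w_i^2w_j^2\,\frac{N_iN_j}{N}\,s^{-1/2}=L^{o(1)}N\omega^5\,\frac{N_iw_i^{5/2}}N\,\frac{N_jw_j^{5/2}}N.$$
Summing over blocks with at least one factor in $W_<$ gives $L^{o(1)}N\omega^5\sigma_<\sigma$. By (S5), this is $o(N\omega^5)$.

Finally, $\omega^2W_>(\mathbb EM)W_>$ has norm $O(\omega^2/\Lambda^2)$. Together with Step 2, this shows that (S4) equals $\Gamma-Y$ plus a negligible matrix, where
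$$Y=\omega^2W_>MW_>.$$

*Step 4: short waves.* The cells with $m_b\le1/\omega$ contribute to $Y$ an operator of norm $O(\omega/\Lambda^2)=o(1)$. Let $\hat M=M^{>1/\omega}$. The rest of $Y$ has the same nonzero eigenvalues as $\omega^2\hat M^{1/2}W_>^2\hat M^{1/2}$.

By Lemma 2(a) and (S3), the blocks of this matrix joining different cells have total mean squared Hilbert–Schmidt norm
$$\lesssim\omega^4(\omega^{3/2})^2\,\mathrm{tr}\,W_>^4\lesssim N\omega^7/\Lambda=o(N\omega^5).$$
They are therefore negligible.

The restriction of $W_>^2$ to one cell converges to $g$. So each nonzero diagonal block has one eigenvalue $(1+o(1))(\omega/\omega_b)^2$, and its other eigenvalue is $O(\omega^2)$. Every cell with $\omega_b\le2\omega$ is retained in $\hat M$, because $m_b\asymp\omega_b^{-2}$.

*Step 5: conclusion.* The matrix $Y$ acts on the subspace $|k|>\Lambda$, where $\Gamma=1$. For $|t|<1$, the number of nonpositive eigenvalues of $\Gamma-Y+t$ is thus the number of negative eigenvalues of $\Gamma$ plus the number of eigenvalues of $Y$ that are at least $1+t$.

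The min–max principle now gives, for each fixed small $\eta'>0$,
$$\mathcal N_c((1-\eta')\omega)-\mathcal R\le\mathcal N(\omega)-\mathcal N_{\rm ph}(\omega)\le\mathcal N_c((1+\eta')\omega)+\mathcal R,$$
with $\mathbb E\mathcal R=o(N\omega^5)$. The transverse modes cancel exactly in the difference. By Sec. S2, the two core counts differ on average by $O(\eta'N\omega^5)+o(N\omega^5)$. Letting $L\to\infty$ and then $\eta'\to0$ proves Theorem 1. ∎

### S4. The prefactor: proof of Theorem 2

We work on $\mathbb Z^3$ with the cell $\{0,e_1\}$, so that
$$h=\delta\sum_y\big(J_\infty(y),J_\infty(y-e_1)\big)\xi_y.$$
The standard asymptotics for second differences of the lattice Green function [19] read
$$J_\infty(y)=\frac{|y|^2-3y_1^2}{4\pi|y|^5}+O(|y|^{-4}).\tag{S6}$$

*Positivity.* Write $h=h^++h^-+h^0$. The term $h^\pm$ collects the planes $y_3=\pm2,\pm4,\dots$, and $h^0$ collects all other sites.

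In the proof of Lemma 1 for one cell, upper and lower planes contribute equally, and even planes supply a fixed fraction of the bound. So $h^+$ and $h^-$ have a common continuous density $\rho_+$.

The reflection $y_1\mapsto1-y_1$ exchanges the two components of $h$, so $\rho_+$ is invariant under this exchange. Choose $z$ with $\rho_+(z)>0$, and let $z'$ be its image. The continuous density $\rho_+*\rho_+$ of $h^++h^-$ is positive at $z+z'$, which lies on the diagonal.

It remains to show that the support of $h^0$ contains the whole diagonal. Give mirror sites the same species. Each mirror pair then contributes $\delta\xi_y[J_\infty(y)+J_\infty(y-e_1)](1,1)$. By (S6), these coefficients tend to zero and are not absolutely summable.

Since $\xi$ takes both signs, we can choose each successive term to move the partial sum toward any given target. The partial sums then converge to that target. Every finite choice has positive probability, and the variance of the remaining terms tends to zero. So the target lies in the support. Convolving the law of $h^0$ with $\rho_+*\rho_+$ gives $\rho>0$ on the diagonal.

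*Upper bound.* Take $\delta=1$. The sites within distance $r$ contribute at most $C\log r$ to $|h|$. The squared coefficients of all other sites sum to $O(r^{-3})$. Hoeffding's inequality gives
$$\mathbb P(|h|>C\log r+1)\le4e^{-cr^3}.$$
Because $\rho$ is bounded and Lipschitz, $\rho(z)^3\lesssim\mathbb P(|h|>|z|-C)$. Hence $\rho(z)\lesssim\exp(-ce^{c|z|})$. For general $\delta$ the density is $\delta^{-2}\rho(z/\delta)$, and Eq. (6) gives the stated bound. ∎

### S5. Extreme statistics: proof of Theorem 3

Let $N\omega^5\to s$. Cut the box into horizontal slabs of thickness about $L^{3/4}$, separated by gaps of thickness between $\sqrt L$ and $2\sqrt L$. Let $X_i$ be the number of soft cores in slab $i$.

The expected number of cores in the gaps is $O(L^{-1/4})$. By Lemma 2(a), so is $\sum_i\mathbb EX_i(X_i-1)$. With probability tending to one, $\mathcal N_c$ therefore equals the number of occupied slabs.

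The $j$th factorial moment of that number is the sum, over $j$ distinct ordered slabs, of the probability that all are occupied. Replace each indicator by $X_i$. Since $0\le X-\mathbf 1_{X\ge1}\le X(X-1)$, the error is at most
$$j\sum\mathbb E\big[X_{i_1}(X_{i_1}-1)X_{i_2}\cdots X_{i_j}\big].$$
Only admissible sets of cells occur here, so Lemma 2(a) bounds the error by $O(L^{-1/4})$.

Cells in distinct slabs are at least $\sqrt L$ apart. Lemma 2(c) and Sec. S2 then give
$$\sum\mathbb E\big[X_{i_1}\cdots X_{i_j}\big]\to(As/5)^j.$$
These are the factorial moments of a Poisson variable, so $\mathcal N_c$ has the stated limit. The probability that $\mathcal N_c=0$ gives the law of $\omega_{\min}$. Theorem 1 transfers the Poisson limit to $\mathcal N-\mathcal N_{\rm ph}$. ∎

### S6. Shape of the modes: proof of Theorem 4

By Sec. S2, we may discard the cells with $\omega_b\le\eta''\omega$ and let $\eta''\to0$ at the end. Write $g_b=n_b\cdot gn_b$. The restriction of $G$ to one cell tends to $g$, so $|u_b|^2=g_b(1+o(1))$.

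The dilatation $\mathsf Du_b$ is $n_b$ minus its spatial mean, which is $O(1/N)$. Since $\omega^2\ge N^{-4/5}$,
$$u_b\cdot Hu_b=n_b\cdot K_bn_b+O(L^{o(1)}/N)=\omega_b^2g_b(1+o(1)).$$

The variational formula for the inverse of $H$ on longitudinal fields gives
$$u_b\cdot H^{-1}u_b\le\max_\theta\,[2\,Gn_b\cdot\theta-\theta\cdot K\theta]=Gn_b\cdot MGn_b.$$
Because $K_bn_b=\omega_b^2gn_b$, cell $b$ contributes $\omega_b^{-2}g_b(1+o(1))$ to the right side.

For the other cells, use $\sum_yG(y)^2\lesssim L$, Lemma 2(a) and (S3). Their contribution, summed over all soft cores $b$, has mean at most $N\omega^5L^{1+o(1)}$. By (5), $\omega^2L^{1+o(1)}\to0$. Markov's inequality then shows that this contribution is $o(\omega^{-2})$ for all but an expected $o(N\omega^5)$ cores.

For the remaining cores,
$$u_b\cdot\Big(\frac H{\omega_b^2}+\omega_b^2H^{-1}-2\Big)u_b=o(|u_b|^2).$$
The function $z+1/z-2$ is nonnegative for $z>0$, and is bounded away from zero outside any neighborhood of $z=1$. The spectral weight of $u_b$ therefore concentrates at $\omega_b^2$.

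Removing the added noise changes $H$ and $n_b$ by $O(L^{-10})$, since the second eigenvalue in Eq. (4) stays away from zero. This does not affect the conclusion. ∎
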